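# Dimension-independent complex Langevin dynamics for quartic bosonic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quartic integrals whose quadratic form is complex, as in lattice $\phi^4$ theory at nonzero chemical potential. Such integrals have a sign problem, and the complex Langevin method used to evaluate them has lacked a proof of convergence. We apply the method to the Hubbard–Stratonovich field. If the real part of the quadratic form is positive definite, then the process exists for all times, has a unique equilibrium, and yields the correct expectations. This holds at every positive quartic coupling, at an exponential rate that depends neither on the number of variables nor on the imaginary part. We deduce a randomised polynomial-time approximation scheme whenever the real part is positive semidefinite, and show that the problem is NP-hard beyond this threshold. The method also approximates the Bose–Hubbard partition function, with arbitrary magnetic fluxes and at any temperature, below an explicit chemical potential.

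**Keywords.** Complex Langevin dynamics • sign problem • dimension independence • oscillatory integrals • Bose–Hubbard model

**2020 Mathematics Subject Classification.** 60J60 • 65C05 • 65C30 • 68W20 • 81T25

## 1 Introduction

Monte Carlo integration loses its guarantees when the weight $e^{-S}$ is complex, because the integral can be exponentially smaller than that of $|e^{-S}|$. This *sign problem* is NP-hard in general (Troyer and Wiese, 2005). A widely used remedy is the *complex Langevin* (CL) method of Parisi (1983) and Klauder (1983), which runs the Langevin equation in complexified variables.

The method raises three mathematical questions. Does the process exist for all times? Does it reach an equilibrium? Does that equilibrium give the right expectations? Seiler (2018, Section 3.1) lists the first two as open and recalls that Klauder and Petersen (1985) had already noted the lack of general theorems. The answer to the third is sometimes negative (Ambjørn and Yang, 1985), and in recent work correctness is still tested rather than proved (Mandl et al., 2025; Joseph and Kumar, 2026).

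Here we answer all three questions for the auxiliary-field form of the quartic integrals

$$
Z(A):=(2\pi)^{-n/2}\int_{\mathbb R^n}\exp\Big(-\tfrac12\phi^\top A\phi-Q(\phi)\Big)\,d\phi, \tag{1.1}
$$

where $A$ is a complex symmetric matrix with positive definite real part. The main example is $Q(\phi)=\lambda\sum_x\phi_x^4$ with $\lambda>0$.

### 1.1 Contribution

We write (1.1) as an average of Gaussian integrals and apply the CL method to their precision matrix. The noise is then parallel to the boundary of a half-space of matrices, and the drift points into that half-space. Because the flow is holomorphic, this confinement forces it to forget its initial state. For the main example, our results are as follows.

1. If $\operatorname{Re}A\succeq mI$ with $m>0$, then the process converges to the correct equilibrium at rate at least $1/(2+128\lambda/m^2)$, for every $n$, $\lambda$ and $\operatorname{Im}A$ (Theorem 3.4 and Proposition 3.2).
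2. If $\operatorname{Re}A\succeq0$, then $Z(A)$ can be approximated to relative error $\varepsilon$ in randomised time polynomial in $n$, $\|A\|$, $\lambda$, $1/\lambda$ and $1/\varepsilon$ (Theorem 3.8). This includes purely imaginary $A$.
3. For every $\eta>0$, the same problem is NP-hard under the weaker condition $\operatorname{Re}A\succeq-\eta I$ (Proposition 3.9).

The threshold for tractability is therefore the same for complex matrices as for real ones. We also give a polynomial-time algorithm for the Bose–Hubbard model with arbitrary complex hopping, at any temperature, when the chemical potential lies more than the interaction strength below the bottom of the band (Theorem 4.1).

Our results concern the CL process for the auxiliary field. We make no claim about the process for $\phi$ itself, or about symmetry-broken phases.

### 1.2 Outline

Section 1.3 discusses earlier work and Section 1.4 fixes notation. Section 2 recalls the CL method and the ways in which it can fail. Section 3 develops the theory for a general class of weights and applies it to (1.1). Section 4 treats lattice scalar fields and the Bose–Hubbard model, and Section 5 lists open questions. The appendices contain a time-slicing estimate and the hardness proof.

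### 1.3 Overview of related work

For reviews of the CL method, see Seiler (2018), Berger et al. (2021) and Aarts and Sexty (2026). Its standard justification is due to Aarts et al. (2010), who assume ergodicity and the absence of boundary terms. Our proof of correctness follows their scheme and verifies these hypotheses. Mandl et al. (2025) give necessary and sufficient conditions for an equilibrium to be correct. Weingarten (2002) shows that positive representations of complex weights exist very generally, which does not provide an efficient way of sampling them.

The closest precedent is the work of Aarts et al. (2013). For a quartic integral in one variable, they show that the CL process is confined to a strip when the imaginary part of the mass is not too large. Herzog and Mattingly (2015) prove ergodicity for complex polynomial drifts in one variable. We know of no earlier proof of convergence and correctness for a quartic field theory with a rate uniform in the volume.

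Several of our ingredients are classical. CL simulation of an auxiliary field is common in polymer physics (Ganesan and Fredrickson, 2001) and many-body physics (Berger et al., 2021). The boundedness of the resolvent in this representation underlies the loop vertex expansion of Rivasseau (2007). Without noise, the fixed points of our dynamics solve the matrix equation treated by Helton et al. (2007), who use the holomorphic fixed-point theorem of Earle and Hamilton (1970). Lemma 3.3 is a time-dependent version of that idea, combined with the principle of Perron (1930) that bounded response implies exponential stability.

For real $A\succeq0$, the integrand of (1.1) is log-concave and polynomial-time algorithms are known (Lovász and Vempala, 2006). For complex weights, the interpolation method of Barvinok (2016) needs a zero-free region. On dense instances it takes quasi-polynomial time, with an exponent that deteriorates near the boundary of that region. For the Bose–Hubbard model, Tong and Kuwahara (2025) give a classical algorithm at high temperature, and Becker et al. (2026) study quantum Gibbs samplers.

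### 1.4 Preliminaries and notation

We write $\mathbb M$ for the complex symmetric $n\times n$ matrices and $\|\cdot\|$ for the operator norm. Real and imaginary parts are taken entrywise, so $\operatorname{Re}M$ is also the Hermitian part of $M\in\mathbb M$. If $\operatorname{Re}M\succeq aI$ with $a>0$, then

$$
\|M^{-1}\|\le 1/a,\qquad \operatorname{Re}M^{-1}=M^{-1}(\operatorname{Re}M)(M^{-1})^*\succeq0. \tag{1.2}
$$

For $m>0$ we use the convex sets

$$
\mathbb D:=\{M\in\mathbb M:\operatorname{Re}M\succ \tfrac m2I\},\qquad \mathbb D_m:=\{M\in\mathbb M:\operatorname{Re}M\succeq mI\}.
$$

By Cauchy's estimate, a bounded holomorphic function $f$ on $\mathbb D$ has bounded derivatives of every order on $\mathbb D_m$. Its Lipschitz constant there is at most $2\|f\|_\infty/m$.

We denote the standard Gaussian measure on $\mathbb R^r$ by $\gamma$, and $g$ is a vector with this law. We say that $\hat Z$ has *relative error* $\varepsilon$ if $\hat Z=e^zZ$ for some $z\in\mathbb C$ with $|z|\le\varepsilon$. Running times count arithmetic operations, elementary functions and random draws.

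## 2 Complex Langevin dynamics in Euclidean space

Let $S$ be an action on $\mathbb R^r$ with a holomorphic continuation. The CL method solves

$$
d\sigma_t=-\nabla S(\sigma_t)\,dt+\sqrt2\,dW_t \tag{2.1}
$$

in $\mathbb C^r$, where $W$ is a *real* Brownian motion. One hopes that $\mathbb E f(\sigma_t)$ converges to $\int fe^{-S}/\int e^{-S}$ for holomorphic $f$. This can fail if the process makes long excursions in imaginary directions, approaches singularities of the drift, or is not ergodic.

The first difficulty already arises for

$$
S(\phi)=\tfrac12(1+ib)\phi^2+\tfrac14\phi^4,\qquad \phi\in\mathbb R. \tag{2.2}
$$

For $|b|<\sqrt3$, the process is confined to a strip and simulations give correct results. For larger $|b|$, simulations show power-law tails and the results deteriorate (Aarts et al., 2013; Seiler, 2018, Section 4). We shall therefore apply (2.1) in different variables.

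## 3 Complex Langevin dynamics on a matrix half-space

Let $B_1,\dots,B_r$ be real symmetric matrices and put $B(\sigma):=\sum_k\sigma_kB_k$. We consider quartic forms

$$
Q(\phi)=\tfrac18\sum_{k=1}^r(\phi^\top B_k\phi)^2,\qquad\text{where}\quad \sum_{k=1}^r(u^\top B_ku)(v^\top B_kv)\ge0\quad\text{for all }u,v\in\mathbb R^n, \tag{3.1}
$$

and call them *repulsive*. Examples are:

- $\lambda\sum_x\phi_x^4$, with $B_x=\sqrt{8\lambda}\,e_xe_x^\top$;
- $\sum_{x,y}V_{xy}|\phi_x|^2|\phi_y|^2$ for vector-valued $\phi_x$, where $V$ is positive semidefinite with nonnegative entries;
- $\operatorname{tr}X^4$ for a real symmetric matrix variable $X$.

**Lifting to the precision matrix.** The Hubbard–Stratonovich identity reads $e^{-Q(\phi)}=\mathbb E\exp(-\frac i2\phi^\top B(g)\phi)$. For $\operatorname{Re}A\succ0$, Fubini's theorem gives

$$
Z(A)=\mathbb E\det(A+iB(g))^{-1/2}, \tag{3.2}
$$

with the branch that is positive on real positive definite matrices. The same argument shows that the unnormalised moment of a polynomial $p(\phi)$ is obtained by inserting into (3.2) the Gaussian moment of $p$ at precision $M=A+iB(g)$. By Wick's formula, this insertion is a polynomial in $M^{-1}$.

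We work with a general weight $F$ in place of $\det^{-1/2}$, since this also covers quantum systems.

**Assumption 3.1.** We have $A\in\mathbb D_m$. The function $F$ is bounded, holomorphic and nowhere zero on $\mathbb D$. The vector field

$$
\Phi(M):=-\sum_{k=1}^r\frac{DF(M)[B_k]}{F(M)}\,B_k
$$

satisfies $\operatorname{Re}\Phi(M)\succeq0$ and $\|\Phi(M)\|\le w$ on $\mathbb D$.

Under this assumption we define

$$
\omega(d\sigma):=F(A+iB(\sigma))\,\gamma(d\sigma),\qquad Z_F(A):=\omega(\mathbb R^r),
$$

$$
K:=1+\frac{4w}m,\qquad \rho:=\big(\mathbb E\|B(g)\|^4\big)^{1/4}.
$$

For a function $f$ on $\mathbb D$, we abbreviate $\int f(A+iB(\sigma))\,\omega(d\sigma)$ to $\int f\,d\omega$. The CL equation (2.1) for the weight $\omega$, written in terms of $M_t=A+iB(\sigma_t)$, is

$$
dM_t=\big(A-M_t+\Phi(M_t)\big)\,dt+i\sqrt2\,B(dW_t). \tag{3.3}
$$

**Proposition 3.2.** *Let $Q$ be repulsive and put*

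$$
\mathcal V(X):=\tfrac12\sum_k\operatorname{tr}(B_kX)\,B_k,\qquad \kappa:=\|\mathcal V(I)\|.
$$

*For $A\in\mathbb D_m$, the function $F=\det^{-1/2}$ satisfies Assumption 3.1 with $\Phi(M)=\mathcal V(M^{-1})$ and $w=4\kappa/m$. Thus $K=1+16\kappa/m^2$. For $Q=\lambda\sum_x\phi_x^4$ we have $\kappa=4\lambda$ and $\rho=O(\sqrt{\lambda\log 2n})$.*

**Proof.** On $\mathbb D$ we have $\|M^{-1}\|\le2/m$, so $F$ is bounded. The formula for $\Phi$ follows by differentiation. Condition (3.1) says that $\mathcal V$ preserves real positive semidefinite matrices. Hence $\operatorname{Re}\Phi(M)=\mathcal V(\operatorname{Re}M^{-1})\succeq0$ by (1.2), and $\|\mathcal V(X)\|\le\kappa\|X\|$ for real symmetric $X$. Applying the latter to the real and imaginary parts of $M^{-1}$ gives $w$. In the last case, $\mathcal V(X)$ is $4\lambda$ times the diagonal part of $X$, and $\|B(g)\|=\sqrt{8\lambda}\max_x|g_x|$. ∎

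### 3.1 Confinement and stability

Let $\xi_t:=\sqrt2\int_0^te^{-(t-s)}B(dW_s)$. This matrix is real and has the law of $\sqrt{1-e^{-2t}}\,B(g)$. By variation of constants, (3.3) is equivalent to

$$
M_t=a_t+\int_0^te^{-(t-s)}\Phi(M_s)\,ds \tag{3.4}
$$

with the driving path

$$
a_t=A+e^{-t}(M_0-A)+i\xi_t. \tag{3.5}
$$

The next lemma is deterministic. A *path* is a piecewise continuous map from a compact interval $[0,t_*]$ to $\mathbb M$, and $\|\cdot\|_\infty$ denotes the supremum norm on paths.

**Lemma 3.3.** *Let Assumption 3.1 hold and put $\theta:=1/(2K)$.*

*(a) Suppose that $\operatorname{Re}a_t\succeq m'I$ for all $t$, where $m'>m/2$. Then (3.4) has a unique solution in $\mathbb D$. It satisfies $\operatorname{Re}M_t\succeq\operatorname{Re}a_t$ and $\|M_t-a_t\|\le w$, and it depends holomorphically on $a$.*

*(b) Suppose that $\operatorname{Re}a_t\succeq\frac34mI$ and $\operatorname{Re}a'_t\succeq\frac34mI$ for all $t$. Then the corresponding solutions satisfy*

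$$
\sup_te^{\theta t}\|M_t-M'_t\|\le3K\sup_te^{\theta t}\|a_t-a'_t\|.
$$

**Proof.** (a) The difference $y=M-a$ solves $\dot y_t=-y_t+\Phi(a_t+y_t)$ with $y_0=0$. As long as the solution exists, $y_t$ equals the integral in (3.4), so $\operatorname{Re}y_t\succeq0$ and $\|y_t\|\le w$. Thus $M$ stays in a compact subset of $\mathbb D$, and the solution exists on all of $[0,t_*]$. Uniqueness and holomorphic dependence are standard for ordinary differential equations with a holomorphic vector field.

(b) Fix $a$ as in the statement and a path $b$. Let $\delta$ be the derivative of the solution in the direction $b$. It is the unique solution of the linear equation

$$
\delta_t=b_t+\int_0^te^{-(t-s)}D\Phi(M_s)[\delta_s]\,ds. \tag{3.6}
$$

If $\|b\|_\infty\le1$, then part (a) applies to $a+\zeta b$ for all complex $\zeta$ with $|\zeta|<m/4$. The corresponding $y_t$ is holomorphic in $\zeta$ and bounded by $w$. Cauchy's estimate gives $\|\delta_t-b_t\|\le4w/m$. By linearity,

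$$
\|\delta\|_\infty\le K\|b\|_\infty\qquad\text{for every path }b. \tag{3.7}
$$

Now put $\tilde\delta_t:=e^{\theta t}\delta_t$, $\tilde b_t:=e^{\theta t}b_t$ and $z:=\tilde\delta-\tilde b$. Then $z_0=0$ and

$$
\dot z_t=-z_t+\theta z_t+D\Phi(M_t)[\tilde\delta_t].
$$

Hence $\tilde\delta$ solves (3.6) with $b_t$ replaced by $\tilde b_t+\theta\int_0^te^{-(t-s)}z_s\,ds$. By (3.7),

$$
\|\tilde\delta\|_\infty\le K(1+\theta)\|\tilde b\|_\infty+K\theta\|\tilde\delta\|_\infty.
$$

Since $K\theta=\frac12$ and $\theta\le\frac12$, we obtain $\|\tilde\delta\|_\infty\le3K\|\tilde b\|_\infty$. Integrating this bound along the segment from $a$ to $a'$ proves (b). ∎

### 3.2 Ergodicity and correctness

We write $\mathcal W_1$ for the Wasserstein distance with respect to the operator norm.

**Theorem 3.4.** *Let Assumption 3.1 hold.*

*(a) For every $M_0\in\mathbb D$, equation (3.3) has a unique solution in $\mathbb D$ for all times. The set $\mathbb D_m$ is invariant. Two solutions in $\mathbb D_m$ driven by the same noise satisfy*

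$$
\|M_t-M'_t\|\le3Ke^{-t/(2K)}\|M_0-M'_0\|.
$$

*(b) There is a unique invariant probability measure $\pi_A$ on $\mathbb D_m$. If $M_0=A$, then*

$$
\mathcal W_1(\operatorname{Law}(M_t),\pi_A)\le3K(w+\rho)\,e^{-t/(2K)}.
$$

*(c) We have $Z_F(A)\ne0$, and every bounded holomorphic function $f$ on $\mathbb D$ satisfies*

$$
\int f\,d\pi_A=\frac1{Z_F(A)}\int f\,d\omega.
$$

**Proof.** (a) The real part of the path (3.5) is a convex combination of $\operatorname{Re}A$ and $\operatorname{Re}M_0$. Two such paths with the same noise differ by $e^{-t}(M_0-M_0')$. The claims now follow from Lemma 3.3.

(b) Lemma 3.3(a) gives

$$
\mathbb E\|M_s-A\|\le\|M_0-A\|+w+\rho\qquad\text{for all }s\ge0. \tag{3.8}
$$

Let $M_0=A$. By the Markov property and part (a),

$$
\mathcal W_1\big(\operatorname{Law}(M_{t+s}),\operatorname{Law}(M_t)\big)\le3K(w+\rho)\,e^{-t/(2K)}.
$$

These laws therefore converge to some $\pi_A$ at the stated rate. Let $P_t$ denote the transition semigroup. By (a), it is continuous for $\mathcal W_1$, so $\pi_A$ is invariant. Again by (a),

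$$
P_tf(M)\to\int f\,d\pi_A \tag{3.9}
$$

for every $M\in\mathbb D_m$ and every bounded Lipschitz function $f$. This implies uniqueness.

(c) We first show that $\int P_tf\,d\omega$ does not depend on $t$. Let $u$ be bounded and holomorphic on $\mathbb D$, and put

$$
\mathcal Lu(M):=Du(M)[A-M+\Phi(M)]-\sum_kD^2u(M)[B_k,B_k].
$$

On $\mathbb D_m$ we have $|\mathcal Lu(M)|\le C_u(1+\|M-A\|)$, and Itô's formula gives

$$
P_su-u=\int_0^sP_v\mathcal Lu\,dv. \tag{3.10}
$$

Let $\varrho$ be the Lebesgue density of $\omega$, and put $\tilde u(\sigma):=u(A+iB(\sigma))$. Then

$$
\partial_k\tilde u=i\,Du[B_k],\qquad \partial_k^2\tilde u=-D^2u[B_k,B_k],\qquad \frac{\partial_k\varrho}{\varrho}=-\sigma_k+i\,\frac{DF[B_k]}F.
$$

Since $A-M=-iB(\sigma)$ at $M=A+iB(\sigma)$, these identities give

$$
\varrho\,\mathcal Lu=\sum_k\partial_k(\varrho\,\partial_k\tilde u).
$$

The functions $\varrho\,\partial_k\tilde u$ and their first derivatives have Gaussian decay. Hence $\int\mathcal Lu\,d\omega=0$.

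By Lemma 3.3(a), $M_t$ is holomorphic in $M_0$ for each realisation of the noise. Thus $u=P_tf$ is bounded and holomorphic on $\mathbb D$. By (3.8), (3.10) and dominated convergence, the continuous function $t\mapsto\int P_tf\,d\omega$ has right derivative $\int\mathcal LP_tf\,d\omega=0$ everywhere. It is therefore constant. Letting $t\to\infty$ and using (3.9), we obtain

$$
\int f\,d\omega=Z_F(A)\int f\,d\pi_A. \tag{3.11}
$$

Suppose now that $Z_F(A)=0$. We apply (3.11) to $f(M)=e^{-\operatorname{tr}(CM)}$, where $C$ is real and positive semidefinite, and find

$$
\int e^{-i\operatorname{tr}(CB(\sigma))}\,\omega(d\sigma)=0.
$$

The left-hand side is real-analytic in $C$, so it vanishes for every real symmetric $C$. By uniqueness of Fourier transforms, the image of $\omega$ under $B$ is the zero measure. However, this image has the nowhere vanishing density $Y\mapsto F(A+iY)$ with respect to the law of $B(g)$. This contradiction completes the proof. ∎

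For the integral (1.1), polynomials in $M^{-1}$ are bounded on $\mathbb D$. Theorem 3.4(c) therefore gives every polynomial moment of $\phi$ correctly. In particular, the normalised two-point function is

$$
G(A):=\langle\phi\phi^\top\rangle=\int M^{-1}\,\pi_A(dM). \tag{3.12}
$$

### 3.3 The discretised method

We integrate the linear part of (3.3) exactly. This is a Gaussian-preserving step of the kind used in preconditioned Crank–Nicolson schemes (Cotter et al., 2013), here without an accept–reject stage.

> **Algorithm 1** (CL method for the precision matrix)
>
> **Given:** $A$, $\Phi$, a step size $h>0$ and a number of steps $J$.
>
> 1. Set $\hat M_0:=A$.
> 2. For $j=0,\dots,J-1$, draw $g_j\sim\gamma$ independently and set
> $$\hat M_{j+1}:=A+e^{-h}(\hat M_j-A)+(1-e^{-h})\Phi(\hat M_j)+i\sqrt{1-e^{-2h}}\,B(g_j).$$
> 3. Return $\hat M_J$.

The iterates remain in $\mathbb D_m$ for every step size.

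**Proposition 3.5.** *Let Assumption 3.1 hold and let $h\le1/(2K)$. For every bounded holomorphic function $f$ on $\mathbb D$,*

$$
\Big|\mathbb Ef(\hat M_J)-\int f\,d\pi_A\Big|\le\frac{6K\|f\|_\infty}m\Big((w+\rho)e^{-Jh/(2K)}+4\rho(Kh)^{1/4}+2wh\Big).
$$

**Proof.** Let $M$ solve (3.3) with $M_0=A$, so that its driving path is $a_t=A+i\xi_t$. We couple the two processes by requiring

$$
\sqrt{1-e^{-2h}}\,B(g_j)=\xi_{(j+1)h}-e^{-h}\xi_{jh}.
$$

Put $[t]:=h\lfloor t/h\rfloor$ and $Y_t:=\int_0^te^{-(t-s)}\Phi(\hat M_{\lfloor s/h\rfloor})\,ds$. Then $\hat M_j=a_{jh}+Y_{jh}$ and $\|\dot Y_t\|\le2w$. The step function $t\mapsto\hat M_{\lfloor t/h\rfloor}$ therefore solves (3.4) with the driving path

$$
\hat a_t=A+i\xi_{[t]}+Y_{[t]}-Y_t.
$$

The noise does not affect the real part, so $\operatorname{Re}\hat a_t\succeq(m-2wh)I\succeq\frac34mI$. Lemma 3.3(b) gives

$$
\|M_{Jh}-\hat M_J\|\le3K\Big(2wh+\max_{0\le j<J}e^{-\theta(J-1-j)h}V_j\Big),
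$$

where $V_j:=\sup_{0\le s\le h}\|\xi_{jh+s}-\xi_{jh}\|$.

We have $\xi_{jh+s}-\xi_{jh}=-(1-e^{-s})\xi_{jh}+e^{-s}N_s$, where $N$ is a martingale and $N_h$ has the law of $\sqrt{e^{2h}-1}\,B(g)$. By Doob's inequality and $h\le\frac12$,

$$
(\mathbb EV_j^4)^{1/4}\le h\rho+\tfrac43\sqrt{e^{2h}-1}\,\rho\le4\rho\sqrt h.
$$

We bound the maximum over $j$ by the $\ell^4$ norm. Since $\sum_{l\ge0}e^{-4\theta lh}\le K/h$, its expectation is at most $4\rho(Kh)^{1/4}$. The result follows from Theorem 3.4(b) and the Lipschitz constant $2\|f\|_\infty/m$. ∎

For $\phi^4$ theory, the number of steps needed to estimate an entry of $G(A)$ thus depends on $n$ only through a power of $\log n$. Each step costs one matrix inversion.

Rounding errors of size $\eta$ in each step add at most $2\eta/h$ to the driving path $\hat a$. Lemma 3.3(b) therefore also shows that inverse-polynomial precision is sufficient.

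### 3.4 Polynomial-time approximation

We compute the normalising constant by integrating along $A+sI$.

**Proposition 3.6.** *Let Assumption 3.1 hold, and suppose that $f_*:=DF[I]/F$ satisfies $|f_*|\le\Lambda$ on $\mathbb D$. For $R>0$, the ratio $Z_F(A)/Z_F(A+RI)$ can be approximated to relative error $\varepsilon$ with probability at least $3/4$. The total number of steps of Algorithm 1 is polynomial in $w$, $\rho$, $1/m$, $\Lambda$, $R$ and $1/\varepsilon$.*

**Proof.** Assumption 3.1 holds for $A+sI$, $s\ge0$, with the same constants. Differentiating under the integral and using Theorem 3.4(c), we obtain

$$
\frac{Z_F(A)}{Z_F(A+RI)}=\exp\Big(-\int_0^R\int f_*\,d\pi_{A+sI}\,ds\Big).
$$

Draw $s$ uniformly from $[0,R]$, run Algorithm 1 for $A+sI$, and record $-Rf_*(\hat M_J)$. By Proposition 3.5, polynomial values of $1/h$ and $J$ make this an estimator of the exponent with bias at most $\varepsilon/2$. Its modulus is at most $R\Lambda$. By Chebyshev's inequality, the average of $\lceil16R^2\Lambda^2/\varepsilon^2\rceil$ independent copies is within $\varepsilon/2$ of its mean with probability at least $3/4$. ∎

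The constants above diverge as $m\to0$. The next lemma allows us to reach the boundary of the half-space.

**Lemma 3.7.** *Let $Q$ be repulsive, with $Q(\phi)\ge q|\phi|^4$ for some $q>0$. If $\operatorname{Re}A\succeq0$, then $Z(A)\ne0$. For $0<m\le1$, the number $Z(A+mI)$ approximates $Z(A)$ to relative error $n(1+q^{-1/2})\sqrt m$.*

**Proof.** We first show that, if $\operatorname{Re}A\succ0$, then

$$
0\le\operatorname{Re}\operatorname{tr}G(A)\le c:=\frac n{2\sqrt q}. \tag{3.13}
$$

The lower bound follows from (3.12) and (1.2), which give $\operatorname{Re}G(A)\succeq0$. For the upper bound, run (3.3) from $M_0=A$ and put $X_t:=\operatorname{Re}M_t$ and $\Gamma_t:=\operatorname{Re}M_t^{-1}$. By (3.4), $X_t=\operatorname{Re}A+B(\eta_t)$, where $\eta_t\in\mathbb R^r$ is defined by

$$
\eta_0=0,\qquad\dot\eta_{t,k}=-\eta_{t,k}+\tfrac12\operatorname{tr}(B_k\Gamma_t).
$$

The matrix $X_t^{-1/2}M_tX_t^{-1/2}$ has real part $I$, so its inverse has norm at most one. Since $\Gamma_t\succeq0$, it follows that

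$$
\operatorname{tr}(B(\eta_t)\Gamma_t)\le\operatorname{tr}(X_t\Gamma_t)=\operatorname{Re}\operatorname{tr}\big(X_t^{1/2}M_t^{-1}X_t^{1/2}\big)\le n.
$$

Hence $\frac d{dt}|\eta_t|^2\le-2|\eta_t|^2+n$, and so $|\eta_t|^2\le n/2$ for all $t$.

By Theorem 3.4, $\mathbb E\eta_{t,k}\to\frac12\operatorname{tr}(B_k\operatorname{Re}G(A))$. Write $\operatorname{Re}G(A)=\sum_{j=1}^nu_ju_j^\top$. By (3.1), the cross terms in the following sum of squares are nonnegative, and therefore

$$
2n\ge\sum_k\Big(\sum_ju_j^\top B_ku_j\Big)^2\ge8\sum_jQ(u_j)\ge\frac{8q}n\Big(\sum_j|u_j|^2\Big)^2.
$$

This proves (3.13).

Now let $\operatorname{Re}A\succeq0$. The function $\psi(z):=\operatorname{tr}G(A+zI)$ is holomorphic for $\operatorname{Re}z>0$, and its real part lies in $[0,c]$. Carathéodory's inequality on the disc with centre $s$ and radius $s$ gives $|\psi'(s)|\le2\operatorname{Re}\psi(s)/s\le2c/s$ for $s>0$. Since $|\psi(1)|\le n$, we obtain

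$$
|\psi(s)|\le n+2c\log(1/s)\qquad\text{for }0<s\le1.
$$

Moreover, $\frac d{ds}\log Z(A+sI)=-\psi(s)/2$, and $Z$ is continuous because $Q$ is coercive. Hence

$$
Z(A)=Z(A+mI)\exp\Big(\tfrac12\int_0^m\psi(s)\,ds\Big).
$$

The exponent has modulus at most $nm/2+cm(1+\log(1/m))\le(n+2c)\sqrt m$. ∎

We can now state the main algorithmic result.

**Theorem 3.8.** *Let $Q$ be repulsive, and suppose that one of the following holds:*

*(i) $\operatorname{Re}A\succeq mI$ for some $m>0$;*

*(ii) $\operatorname{Re}A\succeq0$ and $Q(\phi)\ge q|\phi|^4$ for some $q>0$.*

*Then $Z(A)$ can be approximated to relative error $\varepsilon\in(0,1)$ with probability at least $3/4$. The running time is polynomial in $n$, $r$, $\|A\|$, $\sum_k\operatorname{tr}B_k^2$, $1/\varepsilon$, and $1/m$ or $1/q$ respectively.*

**Proof.** Lemma 3.7 reduces (ii) to (i), with $1/m$ polynomial in $n$, $1/q$ and $1/\varepsilon$.

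In case (i), put $b:=\sum_k\operatorname{tr}B_k^2$. Then $\kappa\le b\sqrt n/2$ and $\rho^4\le3b^2$. The function $f_*(M)=-\frac12\operatorname{tr}M^{-1}$ is bounded by $n/m$ on $\mathbb D$. By Propositions 3.2 and 3.6, it remains to approximate $Z(A+RI)$ for a polynomially large $R$.

For a standard Gaussian vector $\phi\in\mathbb R^n$,

$$
Z(A+RI)=R^{-n/2}\,\mathbb E\exp\Big(-\frac{\phi^\top A\phi}{2R}-\frac{Q(\phi)}{R^2}\Big).
$$

We have $Q(\phi)=\frac14\phi^\top\mathcal V(\phi\phi^\top)\phi\le\frac\kappa4|\phi|^4$, and $|1-e^{-z}|\le|z|$ for $\operatorname{Re}z\ge0$. The expectation therefore differs from $1$ by at most $n\|A\|/(2R)+\kappa n^2/R^2$. This is at most $\varepsilon/10$ for a polynomially large $R$. ∎

For $Q=\lambda\sum_x\phi_x^4$, one can take $q=\lambda/n$. The condition on $\operatorname{Re}A$ cannot be relaxed, even for real matrices.

**Proposition 3.9.** *Fix a rational number $\eta>0$ and let $Q=\sum_x\phi_x^4$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomised algorithm approximates $Z(A)$ within a factor of $2$ for all real rational $A\succeq-\eta I$ in time polynomial in the input length and $\|A\|$.*

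The proof, a reduction of a standard kind, is given in Appendix B.

## 4 Illustrations

### 4.1 Lattice scalar fields

**The one-variable model.** For the action (2.2), equation (3.3) becomes

$$
dM_t=\big(1+ib-M_t+M_t^{-1}\big)\,dt+2i\,dW_t.
$$

Here $m=\kappa=1$. Hence $\mathbb EM_t^{-1}$ converges to $\langle\phi^2\rangle$ at rate at least $1/34$ for every $b\in\mathbb R$.

**The relativistic Bose gas.** Consider a complex field on a periodic $d$-dimensional lattice, with action

$$
\sum_x\Big[(2d+m_0^2)|\phi_x|^2+\lambda|\phi_x|^4-\sum_{\nu=1}^d\big(e^{-\mu\delta_{\nu d}}u_{x\nu}\bar\phi_x\phi_{x+\hat\nu}+e^{\mu\delta_{\nu d}}\bar u_{x\nu}\bar\phi_{x+\hat\nu}\phi_x\big)\Big],
$$

where $|u_{x\nu}|=1$. For $u\equiv1$, this is the CL benchmark of Aarts (2009). Writing $\phi_x=(\phi_x^1+i\phi_x^2)/\sqrt2$, we find

$$
\operatorname{Re}A\succeq(m_0^2+2-2\cosh\mu)I.
$$

Theorem 3.8 thus applies whenever $\cosh\mu\le1+m_0^2/2$, for every $\lambda>0$ and every background gauge field $u$. When the inequality is strict, Theorem 3.4 gives a rate of convergence that is uniform in the volume and in $u$.

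### 4.2 The Bose–Hubbard model

Let $T$ be a Hermitian $v\times v$ matrix with smallest eigenvalue $e_0$. Its entries may carry arbitrary phases. For $U\ge0$, consider the Hamiltonian

$$
H=\sum_{x,y}T_{xy}\,a_x^\dagger a_y+\frac U2\sum_x\mathsf n_x(\mathsf n_x-1)-\mu\sum_x\mathsf n_x,\qquad\mathsf n_x:=a_x^\dagger a_x,
$$

on the full bosonic Fock space.

**Theorem 4.1.** *Suppose that $\delta:=e_0-\mu-U>0$. For every $\beta>0$, the partition function $\operatorname{Tr}e^{-\beta H}$ can be approximated to relative error $\varepsilon$ with probability at least $3/4$. The running time is polynomial in $v$, $\|T\|$, $U$, $\beta^{\pm1}$, $\delta^{\pm1}$ and $1/\varepsilon$.*

**Proof.** Write $H=H_0+V$, where $H_0$ is the second quantisation of $T_0:=T-e_0I\succeq0$ and

$$
V=\sum_x\Big[\delta\big(\mathsf n_x+\tfrac12\big)+\tfrac U2\big(\mathsf n_x+\tfrac12\big)^2-\tfrac\delta2-\tfrac U8\Big].
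$$

By Lemma A.1, it suffices to approximate

$$
\Xi_L(\delta):=\operatorname{Tr}\big(e^{-\tau H_0}e^{-\tau V}\big)^L,\qquad\tau:=\beta/L,
$$

for a polynomially large $L$.

Let $n=r=vL$, and index coordinates by pairs $j=(x,l)$. Put

$$
m:=\delta,\qquad A:=\delta I,\qquad B_j:=\sqrt{U/\tau}\,e_je_j^\top.
$$

For $M\in\mathbb D$, let $M^{(l)}$ be the $v\times v$ diagonal matrix with entries $M_{(x,l),(x,l)}$. Define

$$
\Pi:=\prod_{l=1}^Le^{-\tau T_0}e^{-\tau M^{(l)}},\qquad F(M):=\frac{e^{-\frac\tau2\operatorname{tr}M}}{\det(I-\Pi)}.
$$

On $\mathbb D$ we have $\|\Pi\|\le e^{-\beta\delta/2}<1$. Thus $F$ is bounded, holomorphic and nowhere zero.

The second quantisation of a strict contraction $\Pi$ has trace $\det(I-\Pi)^{-1}$. Applying the Hubbard–Stratonovich identity to each square $(\mathsf n_x+\frac12)^2$ therefore gives

$$
\Xi_L(\delta)=e^{\beta v(\delta/2+U/8)}Z_F(\delta I). \tag{4.1}
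$$

The trace and the expectation may be exchanged because the $N$-particle sector is damped by $e^{-\beta\delta N}$.

Let $\Pi_l$ be the cyclic rearrangement of the product $\Pi$ that ends with $e^{-\tau M^{(l)}}$. For $j=(x,l)$, differentiation gives

$$
-\frac{\partial\log F}{\partial M_{jj}}=\tau\nu_j,\qquad\nu_j:=\tfrac12\big[(I+\Pi_l)(I-\Pi_l)^{-1}\big]_{xx}.
$$

The Hermitian part of $(I+\Pi_l)(I-\Pi_l)^{-1}$ is

$$
(I-\Pi_l^*)^{-1}(I-\Pi_l^*\Pi_l)(I-\Pi_l)^{-1}\succeq0.
$$

Hence $\operatorname{Re}\nu_j\ge0$. The bound $\|\Pi_l\|\le e^{-\beta\delta/2}$ gives $|\nu_j|\le\frac12\coth(\beta\delta/4)$. Since $\Phi(M)=U\operatorname{diag}(\nu_j)$, Assumption 3.1 holds with

$$
w=\tfrac U2\coth(\beta\delta/4).
$$

Moreover, $|f_*|\le\frac12\beta v\coth(\beta\delta/4)$ and $\rho^4\le3(nU/\tau)^2$. Proposition 3.6 thus approximates $Z_F(\delta I)/Z_F((\delta+R)I)$ in polynomial time.

Finally, separating the vacuum from the other sectors gives

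$$
1\le\Xi_L(\delta+R)\le(1-e^{-\beta R})^{-v}.
$$

For $R=\beta^{-1}\log(10v/\varepsilon)$, identity (4.1) with $\delta+R$ in place of $\delta$ therefore determines $Z_F((\delta+R)I)$ to sufficient accuracy. ∎

Here $K=1+(2U/\delta)\coth(\beta\delta/4)$. The relaxation rate is thus independent of the number of sites, the hopping matrix and the number of time slices. The algorithm does not truncate the occupation numbers, which may be large when $\beta U$ and $\beta\delta$ are small.

## 5 Closing remarks

For repulsive quartic actions whose quadratic form has positive definite real part, the auxiliary-field CL method converges to the correct limit at a dimension-independent rate. The resulting algorithm solves the sign problem for these integrals in polynomial time, up to the threshold at which the real problem becomes NP-hard.

Three questions remain. First, every repulsive quartic form is convex, but we do not know whether convexity alone is enough for Theorem 3.8. Second, we have not optimised the exponents, and a weak error analysis should improve Proposition 3.5. Third, we do not claim that the condition $\mu<e_0-U$ in Theorem 4.1 is sharp. Near and above the onset of condensation, as for negative bare mass, our confinement argument no longer applies and a different mechanism is needed.

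## A Time slicing for the Bose–Hubbard model

**Lemma A.1.** *In the setting of Theorem 4.1, there is an $L$, polynomial in the parameters listed there, for which $\Xi_L(\delta)$ approximates $\operatorname{Tr}e^{-\beta H}$ to relative error $\varepsilon$.*

**Proof.** Put $X:=e^{-\tau V/2}e^{-\tau H_0}e^{-\tau V/2}$ and $Y:=e^{-\tau H}$. We must compare $\operatorname{Tr}X^L$ with $\operatorname{Tr}Y^L$. Both operators are positive and preserve the particle number, and the vacuum contributes $1$ to each trace.

On the $N$-particle sector,

$$
0\preceq H_0\preceq\|T_0\|N,\qquad\delta N\preceq V\preceq(\delta+U)N^2.
$$

Hence $X^L$ and $Y^L$ are at most $e^{-\beta\delta N}$ there. The dimensions of the sectors have generating function $(1-z)^{-v}$. The sectors with $N>N_0$ therefore contribute at most

$$
e^{-\beta\delta N_0/2}\big(1-e^{-\beta\delta/2}\big)^{-v}
$$

to either trace. This is at most $\varepsilon/10$ for a polynomially large $N_0$.

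On the remaining sectors, $\|H_0\|+\|V\|\le E:=(\|T_0\|+\delta+U)N_0^2$. If $\tau E\le1$, then Taylor expansion gives $\|X-Y\|=O(\tau^2E^2)$, and the eigenvalues of $X$ and $Y$ lie in $[e^{-1},1]$. By Weyl's inequality, corresponding eigenvalues have ratio $\exp(O(\tau^2E^2))$. The truncated traces thus have ratio $\exp(O(\beta^2E^2/L))$, and a polynomially large $L$ suffices. ∎

## B Hardness beyond the threshold

**Proof of Proposition 3.9.** It is NP-complete to decide whether a family of triples of Boolean variables has an assignment with exactly one true variable in each triple (Schaefer, 1978). Take an instance with variables $1,\dots,N-1$ and $p$ triples. Constants below may depend on $\eta$.

Put $a:=\sqrt\eta/2$. For $x=(x_0,\dots,x_{N-1})$, define

$$
\ell_C(x):=x_0+\sum_{i\in C}x_i,\qquad E(x):=\sum_i(x_i^2-a^2)^2+\sum_C\ell_C(x)^2,
$$

where $C$ ranges over the triples. If the instance is satisfiable, then $E$ vanishes at some $x^*\in\{\pm a\}^N$.

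Otherwise, $E\ge c_0:=\min\{a^4/16,a^2\}$ everywhere. Indeed, if some $|x_i|$ differs from $a$ by at least $a/4$, then the first sum is at least $a^4/16$. If not, the sign pattern of $x$ violates some triple $C$, and then $|\ell_C(x)|\ge a$.

Let $k:=(N+p)^2$ and $n:=kN$. Write $\phi\in\mathbb R^{N\times k}$ as $\phi_{ij}=x_i+\psi_{ij}$ with $\sum_j\psi_{ij}=0$, and define $A$ by

$$
\tfrac12\phi^\top A\phi=\tfrac n2|\psi|^2-\tfrac\eta2k|x|^2+k\sum_C\ell_C(x)^2.
$$

This matrix is rational and has polynomially bounded norm. Since $|\phi|^2=k|x|^2+|\psi|^2$, we have $A\succeq-\eta I$.

Put $\Delta:=\sum_{i,j}\phi_{ij}^4-k\sum_ix_i^4$, which is nonnegative by convexity. Then

$$
Z(A)=\Big(\frac k{2\pi}\Big)^{N/2}n^{-(n-N)/2}e^{kNa^4}\,\mathcal I,\qquad \mathcal I:=\int e^{-kE(x)}\,\mathbb E_\psi e^{-\Delta}\,dx.
$$

Here $\psi$ is a centred Gaussian vector whose coordinates have variance at most $1/n$. Thus $\mathbb E_\psi\Delta\le6\max_ix_i^2+3$.

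In the unsatisfiable case,

$$
\mathcal I\le e^{-(k-1)c_0}\int e^{-E(x)}\,dx\le\exp\big(-(k-1)c_0+O(N)\big).
$$

In the satisfiable case, $kE=O(1)$ on the cube of half-width $(k(N+p))^{-1/2}$ centred at $x^*$. Jensen's inequality then gives

$$
\mathcal I\ge\exp\big(-O(N\log(N+p))\big).
$$

For large instances, these bounds differ by more than a factor of $4$. An approximation of $Z(A)$ within a factor of $2$ would therefore decide satisfiability. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. ∎
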